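\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\swapnumbers
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newtheorem{cor}[la]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[la]{Definition}
\newtheorem{exa}[la]{Example}
\newtheorem{rem}[la]{Remark}
\newtheorem{numba}[la]{\!\!}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\sub}{\subseteq}
\newcommand{\secs}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
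\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Bis}{Bis}

\begin{document}
\title{Current groupoids of arbitrary Lie groupoids and manifolds of mappings without local additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amiri, Gl\"ockner and Schmeding proved that the $C^\ell$-maps from a compact manifold to a Lie groupoid form a Lie groupoid, provided the target carries local additions and satisfies certain Banach or finite-dimensionality conditions. We remove all of these hypotheses: the conclusion holds for every Lie groupoid modelled on locally convex spaces, for every $\ell\in\N_0\cup\{\infty\}$, and also for non-compact sources.

To this end we show that $C^\ell(K,M)$ is a smooth manifold for every locally convex manifold~$M$, and that the functor $C^\ell(K,\cdot)$ preserves submersions, immersions, embeddings and local diffeomorphisms. In particular, the Stacey--Roberts Lemma holds for arbitrary locally convex manifolds. Charts are glued by a rescaling procedure which needs no inverse function theorem. The same procedure yields a local addition on every smoothly paracompact manifold. For Fr\'echet manifolds and $1\le\ell<\infty$ we also determine when a superposition operator is proper.
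\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Let $\cG=(G\toto M)$ be a Lie groupoid with source map $\alpha$ and target map~$\beta$. Under pointwise operations, the $C^\ell$-maps from a manifold $K$ into $\cG$ form the \emph{current groupoid}
\[
C^\ell(K,\cG)=\big(C^\ell(K,G)\toto C^\ell(K,M)\big).
\]
Current groupoids were introduced in \cite{AGS} as a generalisation of loop groups and current groups. By \cite[Theorem~A]{AGS}, $C^\ell(K,\cG)$ is a Lie groupoid if $K$ is compact, $G$ and $M$ admit local additions, and one of the following holds: $1\le\ell<\infty$ and $M$ is a Banach manifold; $\ell=0$ and $M$ is finite-dimensional; $\ell=\infty$ and $G$ is finite-dimensional.

These hypotheses serve two purposes. Local additions provide the charts of $C^\ell(K,M)$, see \cite{Mic,KaM,AGS}. They are still assumed in recent work such as \cite{KS,Sha}; for compact $K$, Gl\"ockner and Schmeding \cite[Theorem~1.1]{GS} only need $M$ to be a directed union of open subsets with local additions. The remaining hypotheses ensure that $C^\ell(K,\alpha)$ is a submersion. For $\ell=\infty$ and finite-dimensional targets this is the Stacey--Roberts Lemma \cite{Sta,AS}, whose proof was corrected in \cite{Ste,KS}. The most general version for $\ell=\infty$ that we know is due to Kristel and Schmeding \cite[Theorem~A]{KS}. It covers $\sigma$-compact sources and surjective submersions between smoothly paracompact Banach manifolds, and its proof rests on flows of sprays and the inverse function theorem.

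We show that no condition on the target is needed. Throughout, manifolds and Lie groupoids are modelled on arbitrary locally convex spaces and need not be Hausdorff. The source $K$ is a paracompact, locally compact Hausdorff manifold, possibly with rough boundary (e.g.\ with corners), and $\ell\in\N_0\cup\{\infty\}$.

\begin{thmA}
For every Lie groupoid $\cG$, the current groupoid $C^\ell(K,\cG)$ is a Lie groupoid. If $\cG$ is \'etale or locally transitive, then so is $C^\ell(K,\cG)$.
\end{thmA}

Here $\cG$ is \emph{\'etale} if $\alpha$ is a local diffeomorphism. It is \emph{locally transitive} if its anchor $(\alpha,\beta)\colon G\to M\times M$ is a submersion, and \emph{proper} if the anchor is proper. Theorem~A applies, for example, to the action groupoid of a diffeomorphism group acting on Riemannian metrics, to Banach--Lie groupoids without smooth bump functions, and to non-Hausdorff holonomy groupoids.

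Properness is not inherited in general, but it is for \'etale groupoids with regular arrow space \cite[Theorem~C]{AGS}. We obtain a weaker sufficient condition and two characterisations. Write $\dim K>0$ if some component of $K$ has positive dimension.

\begin{thmB}
Let $K$ be compact and let $G$ and $M$ be Hausdorff.
\begin{itemize}
\item[\textup{(a)}] If $\cG$ is proper, and is \'etale or has an immersive anchor, then $C^\ell(K,\cG)$ is proper.
\item[\textup{(b)}] If $G$ and $M$ are Fr\'echet manifolds, $\dim K>0$ and $1\le\ell<\infty$, then $C^\ell(K,\cG)$ is proper if and only if the tangent groupoid $TG\toto TM$ is proper.
\item[\textup{(c)}] If $G$ is finite-dimensional and second countable and $\dim K>0$, then, for any $\ell$, $C^\ell(K,\cG)$ is proper if and only if $\cG$ is proper and has finite isotropy groups.
\end{itemize}
\end{thmB}

The manifold structures meant in Theorem~A are supplied by the next result. Canonical manifold structures, which are unique, are recalled in~\ref{canon}.

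\begin{thmC}
For every manifold $M$, the set $C^\ell(K,M)$ is a smooth manifold modelled on the spaces $\Gamma_c(\gamma^*TM)$ of compactly supported $C^\ell$-sections. It is Hausdorff if $M$ is. If $K$ is $\sigma$-compact and $M$ has a local addition, this is the usual structure. If $K$ is compact, the structure is canonical and $TC^\ell(K,M)\cong C^\ell(K,TM)$.
\end{thmC}

Theorems A and B then follow from two results on the superposition operator
\[
f_*=C^\ell(K,f)\colon C^\ell(K,M)\to C^\ell(K,N),\qquad\gamma\mapsto f\circ\gamma .
\]

\begin{thmD}
Let $k\in\N_0\cup\{\infty\}$ and let $f\colon M\to N$ be a $C^{k+\ell}$-map between manifolds. Then $f_*$ is $C^k$, and the following hold.
\begin{itemize}
\item[\textup{(a)}] If $k\ge1$ and $f$ is a $C^{k+\ell}$-submersion, then $f_*$ is a $C^k$-submersion.
\item[\textup{(b)}] If $k\ge1$ and $f$ is a $C^{k+\ell}$-immersion (embedding), then $f_*$ is a $C^k$-immersion (embedding).
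\item[\textup{(c)}] If $f$ is a local $C^{k+\ell}$-diffeomorphism, then $f_*$ is a local $C^k$-diffeomorphism.
\end{itemize}
\end{thmD}

This contains \cite[Theorems E\,(a)--(c) and F]{AGS} and \cite[Theorem~A]{KS}. Besides compactness and local additions, the conditions dropped from \cite[Theorem~E]{AGS} are the Banach hypotheses, the restrictions on $\ell$, the requirement $k\ge2$, and regularity of $M$.

\begin{thmE}
Let $K$ be compact and let $f\colon M\to N$ be a $C^\ell$-map between Hausdorff manifolds.
\begin{itemize}
\item[\textup{(a)}] Suppose that $f$ is proper and has local left inverses: each point of $M$ has an open neighbourhood $U$ such that $\rho\circ f|_U=\id_U$ for some $C^\ell$-map $\rho\colon U'\to M$ on an open set $U'\supseteq f(U)$. Then $f_*$ is proper.
\item[\textup{(b)}] If $f$ is smooth, $\ell\ge1$ and $Tf\colon TM\to TN$ is proper, then $f_*$ is proper.
\item[\textup{(c)}] Let $f$ be smooth, $M$ and $N$ be Fr\'echet manifolds, $\dim K>0$ and $1\le\ell<\infty$. If $f_*$ is proper, then $Tf$ is proper.
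\end{itemize}
\end{thmE}

Part (a) covers all proper immersions and contains \cite[Theorem~E\,(d)]{AGS}. Outside the ranges of Theorems B\,(b),\,(c) and E\,(c), we do not characterise properness. Finally, our method extends the existence of local additions on smoothly paracompact Banach manifolds (see \cite{KS}) to all model spaces.

\begin{thmF}
Every smoothly paracompact manifold admits a normalised local addition.
\end{thmF}

Let us describe the idea. Following Eells \cite{Eel} and Palais \cite{Pal}, a chart of $C^\ell(K,M)$ at $\gamma$ is obtained from a fibrewise identification of a neighbourhood of $\graph(\gamma)\sub K\times M$ with an open subset of a vector bundle. Charts of $M$ give such identifications locally over~$K$. Convex combinations of them are of no use without an inverse function theorem. Instead, we deform a transition map $\psi$ into
\[
\psi^h(x,v)=\frac{\psi(x,h(x)v)}{h(x)},
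\]
where $h$ is a cut-off function on $K$. The inverse of $\psi^h$ is simply $(\psi^{-1})^h$, and every linear relation between charts survives the deformation.

The rescaling itself is classical. It is the smooth form of Alexander's trick \cite{Ale}, used to prove uniqueness of tubular neighbourhoods \cite[Chapter~4, \S5]{Hir}; for versions with cut-off functions which respect additional structure, see \cite{KhM}. Here it is used to prove \emph{existence}, in a setting where the usual existence proofs break down.

\section{Preliminaries}

We use Bastiani calculus \cite{Bas}, as presented in \cite{GN} and \cite[Section~1]{AGS}. Locally convex spaces are real and Hausdorff but need not be complete; $\widetilde F$ denotes the completion of~$F$. Manifolds are smooth, and have no boundary unless this is stated. For a manifold \emph{with rough boundary}, the chart images are locally convex subsets with dense interior. A continuous map is \emph{proper} if preimages of compact sets are compact.

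\begin{numba}\label{subm}
Let $r\in\N\cup\{\infty\}$. A \emph{$C^r$-chart} of a manifold is a $C^r$-diffeomorphism $\phi$ from an open subset $U_\phi$ onto an open subset of a locally convex space. A $C^r$-map $f\colon M\to N$ is a \emph{$C^r$-submersion} if every point of $M$ lies in the domain of a $C^r$-chart $\phi$ with the following property: there is a $C^r$-chart $\phi'$ of $N$ such that $f(U_\phi)\sub U_{\phi'}$ and $\phi'\circ f\circ\phi^{-1}$ is the restriction of a continuous linear map with a continuous linear right inverse. Requiring a left inverse instead defines \emph{$C^r$-immersions}. An \emph{embedding} is an immersion which is a topological embedding.

Embeddings are precisely the diffeomorphisms onto split submanifolds, and fibre products along submersions are split submanifolds \cite[Lemma~1.13 and Theorem~B]{SUB}. Both facts are verified in charts and involve no separation axiom. A \emph{Lie groupoid} is a groupoid $G\toto M$ of manifolds such that $\alpha,\beta$ are smooth submersions and the unit map, the inversion and the multiplication $G^{(2)}\to G$ are smooth.
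\end{numba}

\begin{numba}
A manifold (possibly with rough boundary) is \emph{smoothly paracompact} if every open cover has a subordinate smooth partition of unity with locally finite supports. Our source $K$ has this property and is finite-dimensional.

A \emph{cell} in $K$ is a subset which some chart identifies with a compact convex subset of $\R^n$ with non-empty interior. Every point has arbitrarily small cell neighbourhoods. A \emph{cell cover} is a locally finite family of cells whose interiors relative to $K$ cover $K$. Every open cover is refined by a cell cover.
\end{numba}

\begin{numba}\label{canon}
Let $K$ be compact. The \emph{compact-open $C^\ell$-topology} on $C^\ell(K,M)$ is the initial topology for the maps $\gamma\mapsto T^j\gamma\in C(T^jK,T^jM)$, $j\le\ell$. It makes evaluation and composition with $C^\ell$-maps continuous, and it is initial for the restrictions to the members of a cell cover \cite[Lemmas~1.13 and~1.14]{AGS}. These facts do not use that the target is Hausdorff. For a cell $L$ and a locally convex space $E$, the space $C^\ell(L,E)$ carries the topology of uniform convergence of all partial derivatives of order $\le\ell$. It is complete if $E$ is.

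A smooth structure on $C^\ell(K,M)$ is \emph{canonical} \cite[Definition~1.17]{AGS} if it induces the compact-open $C^\ell$-topology and satisfies the exponential law: for every manifold $Z$ with rough boundary and all $m\in\N_0\cup\{\infty\}$, a map $g\colon Z\to C^\ell(K,M)$ is $C^m$ if and only if $g^\wedge(z,x):=g(z)(x)$ is $C^{m,\ell}$. The latter means that, in charts, the mixed derivatives of orders $\le m$ in $z$ and $\le\ell$ in $x$ exist and are continuous. The exponential law holds for $C^\ell(L,E)$ by \cite[Theorem~4.6]{AaS}.
\end{numba}

\subsection*{Fibrewise differentiable maps}
\addcontentsline{toc}{subsection}{Fibrewise differentiable maps}

Fix $\ell$ and a manifold $B$ with rough boundary.

\begin{defn}
Let $W\sub B\times E$ be open. A map $\psi\colon W\to F$ is \emph{$0$-admissible} if it is~$C^\ell$. For $k\in\N$, it is \emph{$k$-admissible} if it is $C^\ell$, the fibre derivative
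\[
d_2\psi(x,v,w):=\tfrac{d}{dt}\big|_{t=0}\psi(x,v+tw)
\]
exists everywhere, and $d_2\psi$ is $(k-1)$-admissible on $W\times E\sub B\times(E\times E)$. It is \emph{$\infty$-admissible} if it is $k$-admissible for all $k\in\N$.
\end{defn}

\begin{numba}
Every $C^{k+\ell}$-map is $k$-admissible, and every $C^\ell$-map which is affine in $v$ is $\infty$-admissible. If $\chi$ and $\psi$ are $k$-admissible, so is $(x,v)\mapsto\chi(x,\psi(x,v))$. This follows by induction on $k$, since its fibre derivative is $d_2\chi(x,\psi(x,v),d_2\psi(x,v,w))$.

By a \emph{fibred space} over $B$ we mean an open subset of a $C^\ell$-vector bundle over $B$, or of a product $B\times M$ with a manifold $M$. By the above, it makes sense to call a map over $\id_B$ between fibred spaces $k$-admissible. This may be tested in $C^\ell$-trivialisations of the bundles and in $C^{k+\ell}$-charts of $M$. A \emph{$k$-isomorphism} is a $k$-admissible bijection with $k$-admissible inverse.
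\end{numba}

\begin{numba}
Let $V\to K$ be a $C^\ell$-vector bundle and $\Gamma_c(V)$ its space of compactly supported $C^\ell$-sections. Choose a cell cover $(L_j)$ such that $V$ is trivial over each $L_j$, so that $\Gamma(V|_{L_j})\cong C^\ell(L_j,E_j)$. The sets
\[
\{\tau\in\Gamma_c(V)\colon \tau|_{L_j}\in O_j\text{ for all }j\},\qquad O_j\sub\Gamma(V|_{L_j})\text{ open},
\]
form a basis of a Hausdorff locally convex topology. It does not depend on the cell cover, because each cell of one cover meets only finitely many cells of another. For compact $K$ it is the compact-open $C^\ell$-topology, and for $\sigma$-compact $K$ it is the usual inductive limit topology. For open $\Omega\sub V$, the set
\[
\secs{\Omega}:=\{\tau\in\Gamma_c(V)\colon\tau(K)\sub\Omega\}
\]
is open, as the cells are compact.
\end{numba}

The next lemma is a version of the $\Omega$-Lemma, cf.\ \cite{Mic,GCX}.

\begin{la}\label{omega}
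Let $V,V'$ be $C^\ell$-vector bundles over $K$, let $\Omega\sub V$ be open and let $\psi\colon\Omega\to V'$ be $k$-admissible. Assume that $0_x\in\Omega$ and $\psi(0_x)=0_x$ for all $x$ outside some compact set. Then $\psi_*\colon\secs\Omega\to\Gamma_c(V')$, $\tau\mapsto\psi\circ\tau$, is $C^k$.
\end{la}
\begin{proof}
By assumption $\psi\circ\tau$ has compact support. Use a cell cover over whose members both bundles are trivial. On each cell, superposition with $\psi$ is continuous by~\ref{canon}. Hence $\psi_*$ is continuous, by the form of the basic open sets.

Let $k\ge1$, $\tau\in\secs\Omega$ and $\sigma\in\Gamma_c(V)$. The map $d_2\psi\colon\Omega\times_KV\to V'$ satisfies the hypotheses with $k-1$ in place of $k$, so $(d_2\psi)_*$ is continuous. On a cell $L$ with $V'|_L\cong L\times F$ we have, for small $t\neq0$,
\[
\frac{\psi_*(\tau+t\sigma)-\psi_*(\tau)}{t}=\int_0^1(d_2\psi)_*(\tau+st\sigma,\sigma)\,ds .
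\]
Indeed, the integral exists in $C^\ell(L,\widetilde F)$, and the identity holds at each point of $L$. As $t\to0$, the right-hand side tends to $(d_2\psi)_*(\tau,\sigma)$. Both sides vanish on all cells missing $\supp\sigma$, that is, on all but finitely many. So the convergence takes place in $\Gamma_c(V')$, and $d(\psi_*)=(d_2\psi)_*$. Induction on $k$ completes the proof.
\end{proof}

\section{Tubes along a map}

In this section $B$ is a smoothly paracompact manifold with rough boundary, possibly of infinite dimension. Further, $M$ is a manifold and $\gamma\colon B\to M$ is a $C^\ell$-map.

\begin{defn}
A \emph{$k$-tube along $\gamma$} is a $k$-isomorphism $\Phi$ from an open neighbourhood $\Omega$ of the zero section of a $C^\ell$-vector bundle $V\to B$ onto an open subset of $B\times M$, such that $\Phi(0_x)=(x,\gamma(x))$ for all $x$. For $k\ge1$, the tube is \emph{normalised} if $V=\gamma^*TM$ and the fibre derivative of $\Phi$ at each $0_x$ is the identity of $T_{\gamma(x)}M$.
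\end{defn}

\begin{exa}\label{charttube}
Let $k\ge1$ and let $\phi$ be a $C^{k+\ell}$-chart of $M$. Then $d\phi$ is a $C^\ell$-trivialisation of $\gamma^*TM$ over $U:=\gamma^{-1}(U_\phi)$, and
\[
\Phi_\phi(x,v):=\Big(x,\ \phi^{-1}\big(\phi(\gamma(x))+d\phi(v)\big)\Big)
\]
is a normalised $k$-tube along $\gamma|_U$ with image $U\times U_\phi$.
\end{exa}

Our aim is to assemble these local tubes into a global one. We first note that it suffices to do so for germs.

\begin{la}\label{glue}
Let $P,P'$ be fibred spaces over $B$ and $s\colon B\to P$ a continuous section. For each $x\in B$, let $g_x$ be the germ at $s(x)$ of a $k$-isomorphism between open subsets of $P$ and~$P'$. Assume that the family is \emph{coherent}: each $g_x$ has a representative whose germ at $s(y)$ is $g_y$ for all $y$ near $x$. Then there is a $k$-isomorphism $\Phi$ from an open neighbourhood of $s(B)$ onto an open subset of $P'$ whose germ at each $s(x)$ is $g_x$.
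\end{la}
\begin{proof}
Using the supports of a partition of unity, we find a locally finite closed cover $(C_j)$ of $B$ and $k$-isomorphisms $\Phi_j$ which represent $g_y$ for all $y\in C_j$. The set $J(x):=\{j\colon x\in C_j\}$ is finite and non-empty, and $J(y)\sub J(x)$ for $y$ near $x$.

Let $\Omega$ consist of those $p\in P$, over $x$ say, at which all $\Phi_j$ with $j\in J(x)$ are defined and have the same germ. Then $\Omega$ is open and contains $s(B)$. For such $p$ put $\Phi(p):=\Phi_j(p)$, $j\in J(x)$. Since $J(y)\sub J(x)$ for $y$ near $x$, we have $\Phi=\Phi_j$ near $p$. So $\Phi$ is locally a $k$-isomorphism onto an open set. It is injective, because it covers $\id_B$ and agrees on each fibre with a single $\Phi_j$.
\end{proof}

\subsection*{Interpolation by rescaling}
\addcontentsline{toc}{subsection}{Interpolation by rescaling}

From now on let $k\ge1$. The following lemma loses no derivatives and needs no completeness.

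\begin{la}\label{rescale}
Let $U\sub B$ be open, $Q\sub E$ a convex open $0$-neighbourhood and $h\colon U\to[0,1]$ smooth. Let $\psi\colon U\times Q\to F$ be $k$-admissible with $\psi(x,0)=0$ for all $x$. Then
\[
\psi^h\colon U\times Q\to F,\qquad
\psi^h(x,v):=\begin{cases}\psi(x,h(x)v)/h(x)&\text{if }h(x)\ne0,\\ d_2\psi(x,0,v)&\text{if }h(x)=0,\end{cases}
\]
is $k$-admissible, $\psi^h(x,0)=0$, and
\begin{equation}\label{dpsi}
d_2\psi^h(x,v,w)=d_2\psi(x,h(x)v,w).
\end{equation}
\end{la}
\begin{proof}
Formula \eqref{dpsi} is clear in both cases, and it shows that $d_2\psi^h$ is $(k-1)$-admissible. It remains to prove that $\psi^h$ is $C^\ell$. We work in a chart of $B$. The map $H_s(x,v):=d_2\psi(x,sh(x)v,v)$ is $C^\ell$ in $(s,x,v)\in[0,1]\times U\times Q$, and
\[
\psi^h(x,v)=\int_0^1H_s(x,v)\,ds .
\]
Hence $\psi^h$ is $C^\ell$ as a map to $\widetilde F$, with $d^j\psi^h=\int_0^1d^jH_s\,ds$ for $j\le\ell$. It suffices to show that these derivatives take their values in $F$.

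On the open set where $h\neq0$, this follows from the quotient formula for $\psi^h$. Now let $h(x)=0$. The inner map $\iota_s(y,u):=(y,sh(y)u,u)$ depends affinely on $s$, and so do its derivatives. Its value $\iota_s(x,v)=(x,0,v)$ does not depend on $s$. By the chain rule, $d^jH_s$ at $(x,v)$ is a sum of derivatives of $d_2\psi$ at the fixed point $(x,0,v)$, applied to derivatives of $\iota_s$. For fixed directions it is therefore a polynomial in $s$ with coefficients in $F$, and its integral lies in $F$.
\end{proof}

\begin{numba}
Fix $x\in B$ and a smooth function $h\colon B\to[0,1]$. Consider germs at $0_x$ of $k$-admissible maps between $C^\ell$-vector bundles which take the zero section to the zero section. Rescaling commutes with changes of trivialisation. Thus such a germ $\psi$ determines a germ $\psi^h$ of the same kind, and
\begin{equation}\label{functor}
(\chi\circ\psi)^h=\chi^h\circ\psi^h,\qquad A^h=A\quad\text{if $A$ is fibrewise linear.}
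\end{equation}
On a fibre where $h\ne0$, the first identity holds because rescaling is conjugation by a homothety. On a fibre where $h=0$, it is the chain rule. In particular, if $\psi$ is invertible, then $\psi^h$ is invertible with inverse $(\psi^{-1})^h$.
\end{numba}

\begin{numba}
Let $\mathcal T_x(\gamma)$ be the set of germs at $0_x$ of normalised $k$-tubes along restrictions of $\gamma$ to open neighbourhoods of $x$. For $\Phi,\Psi\in\mathcal T_x(\gamma)$ define
\[
\Phi\mathbin{\#_h}\Psi:=\Phi\circ(\Phi^{-1}\circ\Psi)^h .
\]
The germ $\psi:=\Phi^{-1}\circ\Psi$ is invertible and has fibre derivative $\id$ along the zero section. By \eqref{functor} and \eqref{dpsi}, the same is true of $\psi^h$. Hence $\Phi\mathbin{\#_h}\Psi\in\mathcal T_x(\gamma)$, and
\begin{equation}\label{ends}
\Phi\mathbin{\#_h}\Psi=\begin{cases}\Phi&\text{if $h=0$ near $x$,}\\ \Psi&\text{if $h=1$ near $x$.}\end{cases}
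\end{equation}
\end{numba}

For a $C^{k+\ell}$-map $f\colon M\to N$, put $\hat f:=\id_B\times f$ and let $A\colon\gamma^*TM\to(f\circ\gamma)^*TN$ be the $C^\ell$-bundle map induced by $Tf$. Call $\Phi\in\mathcal T_x(\gamma)$ and $\Phi'\in\mathcal T_x(f\circ\gamma)$ \emph{related} if $\hat f\circ\Phi=\Phi'\circ A$.

\begin{la}\label{related}
If $\Phi$ is related to $\Phi'$ and $\Psi$ to $\Psi'$, then $\Phi\mathbin{\#_h}\Psi$ is related to $\Phi'\mathbin{\#_h}\Psi'$.
\end{la}
\begin{proof}
Put $\psi:=\Phi^{-1}\Psi$ and $\psi':=\Phi'^{-1}\Psi'$. Then $A\psi=\Phi'^{-1}\hat f\Phi\psi=\Phi'^{-1}\hat f\Psi=\psi'A$. By \eqref{functor} we get $A\psi^h=\psi'^hA$. Thus $\hat f\Phi\psi^h=\Phi'A\psi^h=\Phi'\psi'^hA$.
\end{proof}

\subsection*{Existence of tubes}
\addcontentsline{toc}{subsection}{Existence of tubes}

\begin{prop}\label{tubes}
\begin{itemize}
\item[\textup{(a)}] There is a normalised $\infty$-tube along $\gamma$.
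\item[\textup{(b)}] Let $k\ge1$ and let $f\colon M\to N$ be $C^{k+\ell}$. Let $\phi_i$ and $\phi_i'$, $i\in I$, be $C^{k+\ell}$-charts of $M$ and $N$ such that the $U_{\phi_i}$ cover $\gamma(B)$, $f(U_{\phi_i})\sub U_{\phi_i'}$, and $\phi_i'\circ f\circ\phi_i^{-1}$ is the restriction of a continuous linear map $A_i$. Then there are normalised $k$-tubes $\Phi$ along $\gamma$ and $\Phi'$ along $f\circ\gamma$, with domains $\Omega$ and $\Omega'$, such that
\[
A(\Omega)\sub\Omega'\qquad\text{and}\qquad\hat f\circ\Phi=\Phi'\circ A|_\Omega .
\]
\end{itemize}
\end{prop}
\begin{proof}
We construct a normalised $k$-tube from any family $(\phi_i)_{i\in I}$ of $C^{k+\ell}$-charts covering $\gamma(B)$. With smooth charts and $k=\infty$ this proves (a). Let $\Phi_i:=\Phi_{\phi_i}$ be the tube over $U_i:=\gamma^{-1}(U_{\phi_i})$ from Example~\ref{charttube}.

\emph{Cut-off functions.} Let $(\chi_i)$ be a smooth partition of unity with $\supp\chi_i\sub U_i$. Choose a smooth $\lambda\colon\R\to[0,1]$ with $\lambda(0)=0$ and $\lambda=1$ on $[\frac12,\infty)$, and set
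\[
h_i:=\lambda\Big(\chi_i\Big/\sum\nolimits_j\chi_j^2\Big).
\]
The set $I(x):=\{i\colon x\in\supp\chi_i\}$ is finite, and $h_i=0$ near $x$ for $i\notin I(x)$. Since $\sum_j\chi_j(x)^2\le\max_j\chi_j(x)$, there is some $i\in I(x)$ with $h_i=1$ near $x$.

\emph{The germs.} Fix a total order on $I$. For $x\in B$ write $I(x)=\{i_1<\dots<i_n\}$. Choose any $\Psi_0\in\mathcal T_x(\gamma)$, for instance $\Phi_{i_1}$, and define
\begin{equation}\label{recursion}
\Psi_m:=\Psi_{m-1}\mathbin{\#_{h_{i_m}}}\Phi_{i_m}\quad(1\le m\le n),\qquad g_x:=\Psi_n .
\end{equation}
For some $m$ we have $h_{i_m}=1$ near $x$, and then $\Psi_m=\Phi_{i_m}$ by \eqref{ends}. So $g_x$ does not depend on $\Psi_0$.

\emph{Coherence.} Choose representatives of $\Psi_0,\dots,\Psi_n$. The finitely many relations \eqref{recursion} hold on a neighbourhood of $0_x$. Hence they hold for the germs at $0_y$ whenever $y$ is close to $x$. For such $y$ we also have $I(y)\sub I(x)$. By \eqref{ends}, a step with $i_m\notin I(y)$ does not change the germ at $0_y$. So the germ of $\Psi_n$ at $0_y$ arises from some initial germ by the steps indexed by $I(y)$, in increasing order. It therefore equals $g_y$.

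Lemma~\ref{glue} now gives a normalised $k$-tube $\Phi$ along $\gamma$ with germs $g_x$.

For (b), let $\Phi_i'$ be the tube along $f\circ\gamma|_{U_i}$ given by $\phi_i'$. We have $d\phi_i'\circ Tf=A_i\circ d\phi_i$, so linearity of $A_i$ gives
\[
f\Big(\phi_i^{-1}\big(\phi_i(\gamma(x))+d\phi_i(v)\big)\Big)=\phi_i'^{-1}\big(\phi_i'(f(\gamma(x)))+d\phi_i'(Tf(v))\big).
\]
Thus $\Phi_i$ and $\Phi_i'$ are related at every point of $U_i$. Carry out the above construction for the $\Phi_i'$ with the same functions $h_i$ and the same order, starting from $\Psi_0=\Phi_{i_1}$ and $\Psi_0'=\Phi_{i_1}'$. By Lemma~\ref{related}, the resulting tubes $\Phi$ and $\Phi'$ have related germs at every $0_x$. So $\hat f\circ\Phi=\Phi'\circ A$ on an open neighbourhood of the zero section, and we restrict $\Phi$ to this neighbourhood.
\end{proof}

\section{Manifolds of mappings with arbitrary target}

We now take $B=K$. For $\gamma,\eta\in C^\ell(K,M)$ write $\eta\sim\gamma$ if the two maps agree outside a compact set.

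\begin{numba}[The atlas]\label{atlas}
A $k$-tube $\Phi$ along $\gamma$ with domain $\Omega\sub V$ induces a bijection
\[
\Phi_*\colon\secs\Omega\to O_\Phi:=\{\eta\in C^\ell(K,M)\colon\eta\sim\gamma,\ \graph(\eta)\sub\Phi(\Omega)\},\qquad\tau\mapsto\pr_2\circ\,\Phi\circ\tau,
\]
with $\Phi_*(0)=\gamma$. Let $\Psi$ be a $k$-tube along $\gamma'$ with $O_\Phi\cap O_\Psi\ne\emptyset$. Then $\gamma\sim\gamma'$, so $\Psi^{-1}\circ\Phi$ is defined at $0_x$ and takes it to $0_x$ for all $x$ outside a compact set. By Lemma~\ref{omega}, the map $\Psi_*^{-1}\circ\Phi_*=(\Psi^{-1}\circ\Phi)_*$ is $C^k$ on an open domain.

By Proposition~\ref{tubes}\,(a), the sets $O_\Phi$ with $\Phi$ a normalised $\infty$-tube cover $C^\ell(K,M)$. We give $C^\ell(K,M)$ the topology and smooth structure defined by the corresponding charts $\Phi_*^{-1}$. The computation above also shows:
\begin{quote}
For \emph{every} $k$-tube $\Phi$, with $0\le k\le\infty$, the set $O_\Phi$ is open and $\Phi_*$ is a $C^k$-diffeomorphism.
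\end{quote}
The fibre product over $K$ of tubes along $\gamma$ and $\eta$ is a tube along $(\gamma,\eta)$. Hence
\begin{equation}\label{prod}
C^\ell(K,M\times N)=C^\ell(K,M)\times C^\ell(K,N)\quad\text{as manifolds.}
\end{equation}
\end{numba}

\begin{proof}[Proof of Theorem C]
In a chart, a point evaluation $\ev_x$ is the smooth map $\tau\mapsto\pr_2\Phi(\tau(x))$. The $\ev_x$ separate points, so $C^\ell(K,M)$ is Hausdorff if $M$ is. If $\Sigma$ is a local addition on $M$, then $(x,v)\mapsto(x,\Sigma(v))$ is an $\infty$-tube along each $\gamma$. So for $\sigma$-compact $K$, the usual charts \cite[Theorem~1.4]{GS} are charts of our structure. From now on let $K$ be compact.

\emph{Topology.} Each $O_\Phi$ is open in the compact-open topology. The maps $\Phi_*$ and $\eta\mapsto\Phi^{-1}\circ(\id_K,\eta)$ are continuous for the compact-open $C^\ell$-topologies, since $\Phi$ and $\Phi^{-1}$ are $C^\ell$. So the manifold topology is the compact-open $C^\ell$-topology.

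\emph{Exponential law.} Let $g\colon Z\to C^\ell(K,M)$ be a map. If $g$ is $C^m$, or if $g^\wedge$ is $C^{m,\ell}$, then $g^\wedge$ is continuous; so we may assume that it is. Fix $z_0\in Z$ and an $\infty$-tube $\Phi$ along $\gamma:=g(z_0)$, with bundle $V$. Choose a finite cell cover $(L_j)$ and charts $\phi_j\colon U_{\phi_j}\to E_j$ of $M$ with $\gamma(L_j)\sub U_{\phi_j}$. Both conditions on $g$ are local. By compactness, we may shrink $Z$ so that $g(z)\in O_\Phi$ and $g(z)(L_j)\sub U_{\phi_j}$ for all $z$ and $j$.

The restriction map $\Gamma_c(V)\to\prod_j\Gamma(V|_{L_j})$ is a linear topological embedding with closed image. Hence $g$ is $C^m$ if and only if all the maps $z\mapsto\Phi_*^{-1}(g(z))|_{L_j}$ are $C^m$. Apply Lemma~\ref{omega} over $L_j$ to the $\infty$-isomorphism $(\id\times\phi_j)\circ\Phi$ and to its inverse. It shows that this holds if and only if all the maps
\[
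Z\to C^\ell(L_j,E_j),\qquad z\mapsto\phi_j\circ g(z)|_{L_j}
\]
are $C^m$. By the exponential law for $C^\ell(L_j,E_j)$, this means that $g^\wedge$ is $C^{m,\ell}$ on each $Z\times L_j$, that is, on $Z\times K$.

\emph{Tangent bundle.} For $\xi\in TC^\ell(K,M)$ put $\Theta(\xi)(x):=T\ev_x(\xi)$. Let $\Phi$ be a normalised $\infty$-tube along $\gamma$ with domain $\Omega\sub V$. Its fibrewise tangent map $T_2\Phi\colon\Omega\times_KV\to K\times TM$ is an $\infty$-tube along $x\mapsto0_{\gamma(x)}$; the inverse is the fibrewise tangent map of $\Phi^{-1}$. Evaluating at points gives $\Theta\circ T\Phi_*=(T_2\Phi)_*$. So $\Theta$ is a local diffeomorphism into $C^\ell(K,TM)$. Since $\Phi$ is normalised, $\Theta(T\Phi_*(0,\sigma))=\sigma$. Thus $\Theta$ maps $T_\gamma C^\ell(K,M)$ linearly and bijectively onto the set of $C^\ell$-lifts of $\gamma$ to $TM$. It is therefore a fibrewise linear diffeomorphism.
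\end{proof}

\section{Properties inherited by superposition operators}

\subsection*{Submersions, immersions and local diffeomorphisms}
\addcontentsline{toc}{subsection}{Submersions, immersions and local diffeomorphisms}

\begin{proof}[Proof of Theorem D]
Fix $\gamma\in C^\ell(K,M)$. Choose $\infty$-tubes $\Phi$ along $\gamma$ and $\Phi'$ along $f\circ\gamma$, and shrink the domain of $\Phi$ so that $\hat f\circ\Phi$ takes values in the image of $\Phi'$. In the corresponding charts, $f_*$ is $(\Phi'^{-1}\circ\hat f\circ\Phi)_*$. This map is $C^k$ by Lemma~\ref{omega}.

(a) Cover $M$ by submersion charts $\phi_i,\phi_i'$ as in~\ref{subm}, with linear representatives $A_i$. Let $\Phi,\Phi'$ now be the $k$-tubes given by Proposition~\ref{tubes}\,(b). By~\ref{atlas}, $\Phi_*^{-1}$ and $(\Phi_*')^{-1}$ are $C^k$-charts around $\gamma$ and $f\circ\gamma$. We have $f_*(O_\Phi)\sub O_{\Phi'}$, and $(\Phi'_*)^{-1}\circ f_*\circ\Phi_*$ is the restriction of the continuous linear map
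\[
A_*\colon\Gamma_c(\gamma^*TM)\to\Gamma_c((f\circ\gamma)^*TN).
\]
Over $U_i=\gamma^{-1}(U_{\phi_i})$, in the trivialisations $d\phi_i$ and $d\phi_i'$, the bundle map $A$ is $\id\times A_i$. A right inverse of $A_i$ therefore gives a $C^\ell$-bundle map $S_i$ over $U_i$ with $AS_i=\id$. For a partition of unity $(\chi_i)$ subordinate to $(U_i)$, the sum $S:=\sum_i\chi_iS_i$ is a $C^\ell$-bundle map over $K$ with $AS=\id$. By Lemma~\ref{omega}, $S_*$ is a continuous linear right inverse of $A_*$. So $f_*$ is a $C^k$-submersion.

(b) The same argument with left inverses gives $SA=\id$, so $f_*$ is a $C^k$-immersion. Let $f$ be an embedding. Then $f_*$ is injective and $\hat f$ is a topological embedding. Hence there is an open set $W\sub\Phi'(\Omega')$ with $\hat f^{-1}(W)=\Phi(\Omega)$. The set $\mathcal W:=\Phi'_*(\secs{\Phi'^{-1}(W)})$ is an open neighbourhood of $f\circ\gamma$. If $f\circ\eta\in\mathcal W$, then $\graph(\eta)\sub\Phi(\Omega)$, and $\eta\sim\gamma$ because $f$ is injective. So $\eta\in O_\Phi$ and
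\[
\eta=\big(\Phi_*\circ S_*\circ(\Phi'_*)^{-1}\big)(f\circ\eta).
\]
Thus the inverse of $f_*$ is continuous at $f\circ\gamma$, and $f_*$ is a topological embedding.

(c) Apply Lemma~\ref{glue} to the germs of $\hat f$ along the section $(\id_K,\gamma)$. It shows that $\hat f$ restricts to a $k$-isomorphism from an open neighbourhood $W$ of $\graph(\gamma)$ onto an open subset of $K\times N$. Take an $\infty$-tube $\Phi$ along $\gamma$ with image in $W$. Then $\hat f\circ\Phi$ is a $k$-tube along $f\circ\gamma$, and $f_*\circ\Phi_*=(\hat f\circ\Phi)_*$. By~\ref{atlas}, $f_*$ maps $O_\Phi$ onto an open set by a $C^k$-diffeomorphism.
\end{proof}

\subsection*{Proper superposition operators}
\addcontentsline{toc}{subsection}{Proper superposition operators}

In this subsection $K$ is compact and non-empty, and $M,N$ are Hausdorff. For $C\sub N$, let $\underline C$ denote the set of constant maps with value in $C$. If $C$ is compact, so is $\underline C$, and $f^{-1}(C)=\ev_x(f_*^{-1}(\underline C))$ for any $x\in K$. Therefore
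\begin{equation}\label{down}
f_*\text{ proper}\quad\Longrightarrow\quad f\text{ proper}.
\end{equation}

\begin{proof}[Proof of Theorem E\,\textup{(a)} and \textup{(b)}]
In both cases $f$ is proper; in (b), restrict $Tf$ to the zero section. Let $\cL\sub C^\ell(K,N)$ be compact and let $(\gamma_a)$ be a universal net in $f_*^{-1}(\cL)$. We must show that it converges in $f_*^{-1}(\cL)$.

The net $f\circ\gamma_a$ converges to some $\eta\in\cL$. All $\gamma_a$ take values in the compact set $Q:=f^{-1}(\ev(\cL\times K))$. So $\gamma_a$ converges pointwise to a map $\gamma\colon K\to Q$ with $f\circ\gamma=\eta$. By~\ref{canon}, it suffices to find for each $x\in K$ a cell neighbourhood $L$ such that $\gamma|_L$ is $C^\ell$ and $\gamma_a|_L\to\gamma|_L$ in $C^\ell(L,M)$. Fix $x$ and put $p:=\gamma(x)$. For $D\sub Q$, interior and boundary $\partial D$ are taken relative to $Q$.

(a) Choose $U\ni p$ and $\rho\colon U'\to M$ as in the hypothesis, and a compact neighbourhood $D\sub U$ of $p$ in $Q$. As $f|_U$ is injective, the open set $U'':=U'\setminus f(\partial D)$ contains $\eta(x)$. Choose a cell neighbourhood $L$ of $x$ with $\eta(L)\sub U''$. For large $a$, we have $f(\gamma_a(L))\sub U''$ and $\gamma_a(x)$ lies in the interior of $D$. The connected set $\gamma_a(L)\sub Q$ then misses $\partial D$, so it lies in $D$. Hence
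\[
\gamma_a|_L=\rho\circ f\circ\gamma_a|_L\longrightarrow\rho\circ\eta|_L\quad\text{in }C^\ell(L,M),
\]
and $\gamma|_L=\rho\circ\eta|_L$.

(b) Choose charts $\phi$ around $p$ and $\phi'$ with $f(U_\phi)\sub U_{\phi'}$, and use them to regard $U_\phi\sub E$ and $U_{\phi'}\sub F$. Let $D\sub U_\phi$ be a compact neighbourhood of $p$ in $Q$. Properness of $Tf$ gives:
\begin{equation}\label{star}
\{(z,u)\in D\times E\colon df(z,u)\in C'\}\ \text{ is compact for every compact }C'\sub F .
\end{equation}
In particular $df(z,\cdot)$ is injective for $z\in D$, since its kernel is compact.

Take a cell neighbourhood $L_0$ of $x$ with $\eta(L_0)\sub U_{\phi'}$. Some compact neighbourhood of $\eta$ in $\cL$ consists of maps taking $L_0$ into $U_{\phi'}$, and we may assume that it contains all $f\circ\gamma_a$. Then, for each multi-index $\mu$ with $|\mu|\le\ell$, the maps $\partial^\mu(f\circ\gamma_a)$ take $L_0$ into a compact set independent of $a$. By \eqref{star} there is a compact set $C\sub E$ with $\partial_i\gamma_a(y)\in C$ for all $i$, whenever $y\in L_0$ and $\gamma_a(y)\in D$. So if $\gamma_a$ maps a segment $[y,y']\sub L_0$ into $D$, then
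\begin{equation}\label{lip}
q\big(\gamma_a(y)-\gamma_a(y')\big)\le\|y-y'\|_1\,\sup q(C)
\end{equation}
for every continuous seminorm $q$ on $E$.

Choose $q$ with $q(z-p)\ge1$ for all $z\in\partial D$. Choose $\delta>0$ with $\delta\sup q(C)<\frac12$, and let $L:=\{y\in L_0\colon\|y-x\|_1\le\delta\}$. For large $a$, the point $\gamma_a(x)$ lies in the interior of $D$ and $q(\gamma_a(x)-p)<\frac12$. By \eqref{lip}, $\gamma_a$ cannot reach $\partial D$ along a segment in $L$ starting at $x$. Hence $\gamma_a(L)\sub D$, and we discard the other indices. By \eqref{lip} again, the maps $\gamma_a|_L$ are equicontinuous, so they converge uniformly.

We show by induction on $|\mu|\le\ell$ that the maps $\partial^\mu\gamma_a|_L$ take values in a fixed compact set and converge uniformly. For $|\mu|\geq1$, the chain rule gives
\[
df(\gamma_a,\partial^\mu\gamma_a)=\partial^\mu(f\circ\gamma_a)-R_\mu\big((\partial^\nu\gamma_a)_{|\nu|<|\mu|}\big)
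\]
with a continuous map $R_\mu$. By induction, the right-hand side takes values in a fixed compact set and converges uniformly. By \eqref{star}, $(\gamma_a,\partial^\mu\gamma_a)$ takes values in a fixed compact subset of $D\times E$. On that set the map $(z,u)\mapsto(z,df(z,u))$ is continuous and injective, so its inverse is uniformly continuous. Hence $\partial^\mu\gamma_a$ converges uniformly. It follows that $\gamma|_L$ is $C^\ell$ and $\gamma_a|_L\to\gamma|_L$ in $C^\ell(L,M)$.
\end{proof}

\begin{proof}[Proof of Theorem E\,\textup{(c)}]
We use charts $U_\phi\sub E$ and $U_{\phi'}\sub F$ with $f(U_\phi)\sub U_{\phi'}$, where $E$ and $F$ are Fr\'echet spaces.

\emph{Claim. If $z_n\to p$ in $U_\phi$ and $y_n\in E$ satisfy $df(z_n,y_n)\to0$, then $y_n\to0$.}

Choose a smooth function $u\colon K\to\R$ which equals the first coordinate on some cube of positive dimension in a chart. Put $s_\lambda:=\lambda^{-\ell}\sin(\lambda u)$. As $\lambda\to\infty$, the functions $s_\lambda$ stay bounded in $C^\ell(K,\R)$ and tend to $0$ in $C^{\ell-1}(K,\R)$. The curve
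\[
r_n(t):=f(z_n+ty_n)-f(z_n)-t\,df(z_n,y_n)
\]
is smooth near $0$, with $r_n(0)=r_n'(0)=0$. For fixed $n$ we have $r_n\circ s_\lambda\to0$ in $C^\ell(K,F)$. Indeed, in the chain rule, the only terms containing a derivative of $s_\lambda$ of order $\ell$ carry the factor $r_n'\circ s_\lambda$, which tends to $0$ uniformly.

As $E$ and $C^\ell(K,F)$ are metrisable, we can choose $\lambda_n\ge n$ so large that $\gamma_n:=z_n+s_{\lambda_n}y_n$ takes values in $U_\phi$, $\gamma_n\to p$ uniformly, and $r_n\circ s_{\lambda_n}\to0$ in $C^\ell(K,F)$. Then
\[
f\circ\gamma_n=f(z_n)+s_{\lambda_n}\,df(z_n,y_n)+r_n\circ s_{\lambda_n}\longrightarrow f(p)\quad\text{in }C^\ell(K,F).
\]
Since $f_*$ is proper, the $\gamma_n$ lie in a compact subset of $C^\ell(K,M)$. Their only possible cluster point is the constant map $p$, so $\gamma_n\to p$ in $C^\ell(K,M)$. For large $n$, the derivative $\partial_1^\ell\gamma_n$ takes the value $y_n$ somewhere on the cube. Hence $y_n\to0$, which proves the claim.

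Now let $C\sub TN$ be compact. By \eqref{down}, the closed set $(Tf)^{-1}(C)$ lies over a compact subset of $M$. That subset is a finite union of compact sets $D$, each contained in a chart domain $U_\phi$ as above. By metrisability it suffices to show that every sequence $(z_n,u_n)$ in $(Tf)^{-1}(C)\cap(D\times E)$ has a convergent subsequence. We may assume that $z_n\to p\in D$ and $df(z_n,u_n)\to w$.

By the claim, $c_nu_n\to0$ for every real null sequence $(c_n)$, so $(u_n)$ is bounded. Therefore
\[
df(z_n,u_n)-df(p,u_n)=\int_0^1d^2f\big(p+t(z_n-p),u_n,z_n-p\big)\,dt\longrightarrow0,
\]
by bilinearity and continuity of $d^2f$ at $(p,0,0)$. So $df(p,u_n)\to w$. For any sequences of indices $m_j,n_j\to\infty$ we get $df(p,u_{m_j}-u_{n_j})\to0$, and the claim gives $u_{m_j}-u_{n_j}\to0$. Thus $(u_n)$ is a Cauchy sequence, and it converges.
\end{proof}

\section{Current groupoids}

\begin{proof}[Proof of Theorem A]
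By Theorem~C, $C^\ell(K,G)$ and $C^\ell(K,M)$ are manifolds. By Theorem~D with $k=\infty$, the pointwise unit map and inversion are smooth, and $\alpha_*$ and $\beta_*$ are submersions.

The inclusion $j\colon G^{(2)}\to G\times G$ is an embedding. By Theorem~D\,(b) and \eqref{prod}, so is
\[
j_*\colon C^\ell(K,G^{(2)})\to C^\ell(K,G)\times C^\ell(K,G).
\]
Its image is the set $C^\ell(K,G)^{(2)}$ of composable pairs, so $j_*$ is a diffeomorphism onto this submanifold. If $\mu$ is the multiplication of $\cG$, the multiplication of the current groupoid is $\mu_*\circ j_*^{-1}$, which is smooth. Hence $C^\ell(K,\cG)$ is a Lie groupoid.

Under \eqref{prod}, its anchor is $(\alpha,\beta)_*$. The last assertion follows from Theorem~D\,(c) applied to $\alpha$ and Theorem~D\,(a) applied to $(\alpha,\beta)$.
\end{proof}

\subsection*{Properness of current groupoids}
\addcontentsline{toc}{subsection}{Properness of current groupoids}

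\begin{proof}[Proof of Theorem B]
(a) An immersion has smooth local left inverses, as one sees in immersion charts. If $\cG$ is \'etale, the maps $(\alpha|_U)^{-1}\circ\pr_1$ are local left inverses of the anchor. In both cases Theorem~E\,(a) applies.

(b) The anchor of the tangent groupoid is $T(\alpha,\beta)$. Apply Theorem~E\,(b) and~(c).

(c) We use \cite[Theorem~5.4]{MM}: each isotropy group $G_p$ is a Lie group and a closed submanifold of $G$, and $\beta|_{\alpha^{-1}(p)}$ is a principal $G_p$-bundle over the orbit of $p$, which is an immersed submanifold. If all $G_p$ are finite, then each $\beta|_{\alpha^{-1}(p)}$ is an immersion. So $\ker T\alpha\cap\ker T\beta=0$, the anchor is an immersion, and (a) applies when $\cG$ is proper.

Conversely, let $C^\ell(K,\cG)$ be proper. Then $\cG$ is proper by \eqref{down}, so each $G_p$ is a compact Lie group. If $G_p$ is infinite, there is a smooth curve $c\colon\R\to G_p$ with $c(0)\ne c(1)$. Choose points $x_n\to x$ in $K$ with $x_n\ne x$, and smooth functions $u_n$ on $K$ with $u_n(x_n)=0$ and $u_n(x)=1$. The maps $c\circ u_n$ lie in a single fibre of $(\alpha,\beta)_*$, so they have a cluster point $\gamma$. Continuity of evaluation gives $c(0)=\gamma(x)=c(1)$, a contradiction.
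\end{proof}

\subsection*{Groups of bisections}
\addcontentsline{toc}{subsection}{Groups of bisections}

A \emph{bisection} of $\cG$ is a smooth section $\sigma$ of $\alpha$ such that $\beta\circ\sigma\in\Diff(M)$. For compact $M$, Schmeding and Wockel \cite{SW} made the group $\Bis(\cG)$ of bisections a Lie group, assuming that $G$ is locally metrisable and has a local addition adapted to $\alpha$. These assumptions can now be dropped.

\begin{cor}
For every Lie groupoid $\cG$ over a compact Hausdorff manifold $M$, the group $\Bis(\cG)$ is a split submanifold of $C^\infty(M,G)$, and it is a Lie group with this structure.
\end{cor}
\begin{proof}
By Theorem~D\,(a), $\alpha_*^{-1}(\id_M)$ is a split submanifold. It contains $\Bis(\cG)$ as an open subset, because $\Diff(M)$ is open in $C^\infty(M,M)$. The group operations are
\[
(\sigma\star\tau)(x)=\sigma\big(\beta(\tau(x))\big)\,\tau(x),\qquad\sigma^{-1}(x)=\Big(\sigma\big((\beta\circ\sigma)^{-1}(x)\big)\Big)^{-1}.
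\]
Evaluation is smooth by Theorem~C, and inversion in $\Diff(M)$ is smooth \cite{Mic}. So both expressions are jointly smooth in all variables, and the exponential law shows that the group operations are smooth.
\end{proof}

\appendix
\section{Existence of local additions}

A \emph{local addition} on $M$ is a smooth map $\Sigma\colon\Omega\to M$ on an open neighbourhood of the zero section of $TM$ such that $\Sigma(0_p)=p$ and $(\pi_{TM},\Sigma)$ is a diffeomorphism onto an open subset of $M\times M$. It is \emph{normalised} if $T_{0_p}(\Sigma|_{T_pM})=\id$ for all $p$.

\begin{proof}[Proof of Theorem F]
Apply Proposition~\ref{tubes}\,(a) with $B=M$, $\gamma=\id_M$ and $\ell=\infty$. The resulting tube $\Phi$ is a diffeomorphism over $M$ from an open neighbourhood of the zero section of $TM$ onto an open neighbourhood of the diagonal. Then $\Sigma:=\pr_2\circ\,\Phi$ is a normalised local addition.
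\end{proof}

\begin{rem}
Theorem~F applies, for instance, to every regular Lindel\"of manifold modelled on nuclear Fr\'echet spaces \cite[16.10]{KaM}.

The paracompactness hypothesis cannot be omitted. On a connected finite-dimensional Hausdorff manifold, a local addition defines a linear connection: differentiate at $p$ in the chart $(\Sigma|_{T_pM})^{-1}$. The frame bundle is then parallelisable, so it carries a Riemannian metric, and the manifold is second countable. Thus the long line has no local addition. Theorem~C needs no such hypothesis on $M$ because all cut-off functions in its proof live on the source $K$.
\end{rem}

\end{document}
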